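\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb,theorem}

\newcommand{\QCBZ}{\mathsf{QCB_0}}
\newcommand{\bfSig}{\mathbf{\Sigma}}
\newcommand{\bfPi}{\mathbf{\Pi}}
\newcommand{\bfGamma}{\mathbf{\Gamma}}
\newcommand{\Gb}{\bfGamma_\beta}
\newcommand{\dGb}{\check{\bfGamma}_\beta}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\supp}{\mathop{\mathit{supp}}}
\newcommand{\EQ}{\mathit{EQ}}
\newcommand{\New}{\mathit{New}}
\newcommand{\Fin}{\mathit{Fin}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Nk}[1]{\mathbb{N}\langle#1\rangle}
\newcommand{\Nb}{\Nk{\beta}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theorembodyfont{\normalfont}
\newtheorem{definition}[lemma]{Definition}

\newenvironment{proof}{{\noindent\bf Proof.}}{\hspace*{\fill}$\Box$\par\bigskip}
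\newenvironment{proof*}[1]{{\noindent\bf Proof} (#1){\bf.}}{\hspace*{\fill}$\Box$\par\bigskip}

\begin{document}

\title{Universality of the Continuous Functionals\\ in the Hyperprojective Hierarchy of qcb$_0$-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schr\"oder and Selivanov showed that the Kleene-Kreisel space $\Nk{\alpha+1}$, $\alpha\geq1$, belongs to $\QCBZ(\bfPi^1_\alpha)\setminus\QCBZ(\bfSig^1_\alpha)$. We strengthen this to a universality theorem: a non-empty qcb$_0$-space $X$ satisfies $X\times\Nk{\alpha+1}\cong\Nk{\alpha+1}$ iff it is quasi-zero-dimensional and belongs to $\QCBZ(\bfPi^1_\alpha)$. We also prove a converse of their theorem: every function space $\omega^Y$ in $\QCBZ(\bfPi^1_\alpha)\setminus\QCBZ(\bfSig^1_\alpha)$ is homeomorphic to $\Nk{\alpha+1}$. This holds in ZFC for $\alpha=1$ and under determinacy for all $\alpha$, and it fails in $L$ for every $\alpha\geq2$. Finally, we show that the whole level $\QCBZ(\bfPi^1_\alpha)$ has no universal space. All results hold at limit types as well.
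\end{abstract}

\section{Introduction}

In Computable Analysis one computes with the points of a space through names taken from the Baire space $\calN$. The well-behaved naming systems are the \emph{admissible representations}, and the sequential spaces which have one are the \emph{qcb$_0$-spaces} \cite{sch03}. Their category is cartesian closed and has countable products. So it contains the spaces
\[
 \Nk{0}=\omega,\qquad \Nk{\alpha+1}=\omega^{\Nk{\alpha}},\qquad \Nk{\lambda}=\prod_{\alpha<\lambda}\Nk{\alpha}
\]
of continuous functionals of countable types, which for finite types go back to Kleene and Kreisel \cite{kl59,kr59}.

Schr\"oder and Selivanov \cite{scs13,scs14} classified qcb$_0$-spaces by the descriptive complexity of their admissible representations, and they found the position of the continuous functionals in the resulting hierarchy. For $2\leq\beta<\omega_1$ put $\Gb:=\bfPi^1_\alpha$ if $\beta=\alpha+1$, and $\Gb:=(\bfPi^1_{<\beta})_\delta$ if $\beta$ is a limit ordinal. Let $\dGb$ be the dual class. Theorem~6.4 of \cite{scs14} states that
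\begin{equation}\label{eq:old}
 \Nb\in\QCBZ(\Gb)\setminus\QCBZ(\dGb).
\end{equation}
This leaves open how $\Nb$ is related to the other spaces of its level. At type~$1$ the answer is classical, since $X\times\calN\cong\calN$ for every non-empty zero-dimensional Polish space $X$.

Several later papers bear on the question. De Brecht, Schr\"oder and Selivanov \cite{bss16} proved that there is no universal qcb$_0$-space. They also proved that every space in $\QCBZ(\bfPi^1_\alpha)$ has a basis continuously indexed by $\Nk{\alpha+2}$, which yields an embedding into a space two levels higher. Hoyrup \cite{ho17} showed that for bases the index $\alpha+2$ cannot be lowered. The retracts of $\Nb$ are \emph{quasi-zero-dimensional} in the sense of Schr\"oder \cite{sch10a}. They need not be zero-dimensional: Schr\"oder \cite{sch10b} exhibited a Polish retract of $\Nk{2}$ of positive dimension. To our knowledge, the retracts of $\Nb$ have not been characterized for any $\beta\geq2$.

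In this paper we show that the two evident necessary conditions are sufficient. Every non-empty quasi-zero-dimensional space $X\in\QCBZ(\Gb)$ is a retract of $\Nb$, and even satisfies $X\times\Nb\cong\Nb$ (Theorem~\ref{th:main}). We then prove that \eqref{eq:old} characterizes $\Nb$ up to homeomorphism among all function spaces $\omega^Y$ (Theorem~\ref{th:converse}). For $\beta\geq3$ this uses determinacy; a variant in which the lower bound is replaced by a completeness property holds in ZFC. Neither theorem survives the removal of its extra hypothesis. The converse of \eqref{eq:old} fails in $L$ for every $\beta\geq3$ (Theorem~\ref{th:L}), and no space in $\QCBZ(\Gb)$ is universal even for the $T_1$-spaces of that level (Theorem~\ref{th:nouniv}).

Our method is to reduce both $X$ and $\omega^X$ to spaces of sequences with support in an ideal. Some ingredients are borrowed. The approximation by base points in Section~\ref{sec:qz} is a variant of the Kleene-Kreisel density theorem (see \cite{no80}). Ideals are compared by a form of the Rudin-Blass ordering, and homeomorphisms are obtained by Pe{\l}czy\'nski's decomposition method \cite{pe60}. Hurewicz's theorem and Wadge's lemma play the same role as in the study of the complexity of $C_p(X)$ in \cite{am01}. The counterexample in $L$ uses a definable set concentrated on the rationals, as in \cite{mf88}.

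Section~\ref{sec:prelim} collects the known facts we need, and Section~\ref{sec:schemes} estimates the complexity of convergence. Sequence spaces are studied in Section~\ref{sec:seq} and related to quasi-zero-dimensional spaces in Section~\ref{sec:qz}. We prove the universality theorem in Section~\ref{sec:main} and the converse of \eqref{eq:old} in Section~\ref{sec:converse}. Section~\ref{sec:nouniv} treats the full levels, and Section~\ref{sec:final} lists some remaining questions.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation and pointclasses}

We work in ZFC unless stated otherwise, and $\beta$ always denotes an ordinal with $2\leq\beta<\omega_1$. The Cantor space is $\calC=2^\omega$. We write $p^{<n}$ for the initial segment of $p$ of length $n$, $\sqsubseteq$ for the prefix relation, and $[\sigma]$ for the set of infinite extensions of a word $\sigma$. ``Almost all'' means ``all but finitely many''.

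The hyperprojective hierarchy is that of \cite{scs14}. Thus $\bfSig^1_1$ is the class of analytic sets, $\bfSig^1_{\alpha+1}$ consists of the projections of $\bfPi^1_\alpha$-sets, and for a limit $\lambda$ the class $\bfSig^1_\lambda$ consists of the projections of countable intersections of sets from lower levels. We use it only in Polish spaces, where the following facts are standard (cf.\ \cite[Proposition~3.3]{scs14}). The classes $\Gb$ and $\dGb$ contain the Borel sets and are closed under finite unions, finite intersections and Borel preimages. The class $\dGb$ is closed under countable unions and projections. Dually, $\Gb$ is closed under countable intersections and universal quantification over $\calN$.

Every $W\in\dGb(\calC)$ is the projection of a set $P\subseteq\calC\times\calN$ in $\Gb\cap\dGb$. For successor $\beta$ this follows from the definition. For limit $\beta$, write $W=\bigcup_kW_k$ with $W_k\in\bfSig^1_{<\beta}$ and take $P=\bigcup_kW_k\times[k]$.

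\subsection{Admissible representations and qcb$_0$-spaces}

A continuous surjection $\gamma$ from a subspace of $\calN$ onto $Z$ is \emph{admissible} if every continuous $\nu\colon M\to Z$ with $M\subseteq\calN$ equals $\gamma g$ for some continuous $g\colon M\to\dom(\gamma)$. A qcb$_0$-space belongs to $\QCBZ(\bfGamma)$ if it has an admissible representation $\gamma$ for which
\[
 \EQ(\gamma):=\{(p,q)\in\dom(\gamma)^2\mid\gamma(p)=\gamma(q)\}
\]
is in $\bfGamma$. Products and function spaces are always formed in $\QCBZ$. We use the following facts from \cite{sch03}.
\begin{itemize}
\item A qcb$_0$-space is sequential and hereditarily Lindel\"of. The sequentialization of any subspace, in particular any closed subspace, is again a qcb$_0$-space. Admissible representations restrict to admissible representations of these subspaces.
\item A qcb$_0$-space has a countable \emph{pseudobase}. This is a family $\mathcal B$ of subsets such that, whenever $x_k\to x$ and $U\ni x$ is open, some $B\in\mathcal B$ with $B\subseteq U$ contains $x$ and almost all $x_k$.
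\item Convergence in a countable product is coordinatewise. In $\omega^Y$ we have $f_k\to f$ iff, whenever $y_j\to y$ and $k_j\to\infty$, the equality $f_{k_j}(y_j)=f(y)$ holds for almost all $j$.
\end{itemize}
We call $X$ a \emph{factor} of $Z$ if $Z\cong X\times F$ for some qcb$_0$-space $F$. This relation is transitive.

A qcb$_0$-space is \emph{quasi-zero-dimensional} \cite{sch10a} if it is the sequentialization of a zero-dimensional space. Equivalently, $x_k\to x$ as soon as every clopen set containing $x$ contains almost all $x_k$. Such spaces are Hausdorff, and the property passes to sequentializations of subspaces.

Every space $\omega^Y$ is quasi-zero-dimensional. Indeed, if $f_k\not\to f$, there are $y_j\to y$ and $k_j\to\infty$ with $f_{k_j}(y_j)\neq f(y)=f(y_j)$ for all $j$. The functions agreeing with $f$ at $y$ and at all $y_j$ form a clopen set, which contains $f$ and no $f_{k_j}$.

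\begin{lemma}\label{l:refl}
For every qcb$_0$-space $Y$ there is a quasi-zero-dimensional space $X$ with $\omega^Y\cong\omega^X$.
\end{lemma}

\begin{proof}
Let $X$ be the sequentialization of the range of the evaluation map $e\colon Y\to\omega^{\omega^Y}$. The maps $g\mapsto ge$ and $f\mapsto(F\mapsto F(f))$ between $\omega^X$ and $\omega^Y$ are continuous by cartesian closedness, and they are mutually inverse.
\end{proof}

\subsection{Continuous functionals}

Besides \eqref{eq:old}, we need the following results of \cite{scs14}.

\begin{proposition}\label{p:known}
\begin{enumerate}
\item $\Nb^\omega\cong\Nb\times\Nb\cong\calN\times\Nb\cong\Nb$.
\item For every non-empty $W\in\dGb(\calC)$ there is a qcb$_0$-space $Y$ such that $\omega^Y\cong\Nb$ and $W$ is a continuous image of $Y$.
\end{enumerate}
\end{proposition}

The first item is contained in Proposition~5.2 and Lemma~5.3 of \cite{scs14}. Theorem~6.1 there says that every non-empty $\bfSig^1_\alpha$-subset of $\calN$, $\alpha\geq1$, is a continuous image of $\Nk{\alpha}$. This gives the second item with $Y=\Nk{\alpha}$ if $\beta=\alpha+1$. If $\beta$ is a limit, it gives the second item with $Y=\bigoplus_k\Nk{\alpha_k}$ for suitable $\alpha_k$ increasing to $\beta$; then $\omega^Y\cong\prod_k\Nk{\alpha_k+1}\cong\Nb$ by Lemma~5.3 of \cite{scs14}.

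\section{The complexity of convergence}\label{sec:schemes}

Here we show that convergence in a qcb$_0$-space is no more complex than equality of names.

A \emph{scheme} in $Z$ is a family $(B_\sigma)_{\sigma\in\omega^*}$ of subsets of $Z$ with $B_\rho\subseteq B_\sigma$ for $\sigma\sqsubseteq\rho$. Families indexed by $2^*$ are extended by empty sets. A decreasing sequence of sets \emph{converges} to $z$ if every neighbourhood of $z$ contains one of them. For non-empty sets this means that every sequence obtained by selecting one point from each set converges to $z$.

\begin{lemma}\label{l:scheme}
Let $\gamma$ be an admissible representation of a qcb$_0$-space $Z$, and let $(B_\sigma)$ be a scheme in $Z$. There are a $G_\delta$-set $G\subseteq\calN$ and a continuous $s\colon G\to\calN$ with the following properties.
\begin{enumerate}
\item If $(B_{p^{<n}})_n$ converges to a point $z\in\bigcap_nB_{p^{<n}}$, then $p\in G$ and $\gamma s(p)=z$.
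\item If $p\in G$ and $s(p)\in\dom(\gamma)$, then the sets $B_{p^{<n}}$ are non-empty and converge to $\gamma s(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the set of all $p$ satisfying the hypothesis of (1). The point $z=z_p$ is unique because $Z$ is $T_0$. Put
\[
 M:=\{(p,0^\omega)\mid p\in A\}\cup\{(p,0^n1q)\mid p\in\calN,\ n\in\omega,\ \gamma(q)\in B_{p^{<n}}\},
\]
and define $\nu\colon M\to Z$ by $\nu(p,0^\omega):=z_p$ and $\nu(p,0^n1q):=\gamma(q)$. The relatively open set $M_{p,n}:=M\cap([p^{<n}]\times[0^n])$ is mapped by $\nu$ onto $B_{p^{<n}}$. Hence $\nu$ is continuous at the points $(p,0^\omega)$, and it is clearly continuous elsewhere. By admissibility, $\nu=\gamma g$ with $g$ continuous.

Let $G$ be the set of all $p$ such that the sets $g(M_{p,n})$ are non-empty and their diameters tend to $0$. Let $s(p)$ be the point common to their closures. Since $M_{p,n}$ depends only on $p^{<n}$, the set $G$ is $G_\delta$ and $s$ is continuous. For $p\in A$ we have $p\in G$ and $s(p)=g(p,0^\omega)$, which gives (1). If $s(p)\in\dom(\gamma)$, then $B_{p^{<n}}=\gamma g(M_{p,n})$ converges to $\gamma s(p)$ by continuity of $\gamma$. This gives (2).
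\end{proof}

\begin{corollary}\label{c:scheme}
Suppose in addition that $\EQ(\gamma)\in\bfGamma$, where $\bfGamma\in\{\Gb,\dGb\}$.
\begin{enumerate}
\item If all $B_\sigma$ are closed, then the set of all $p$ such that the sets $B_{p^{<n}}$ are non-empty and converge is in $\bfGamma$.
\item The set of all $(p,r)\in\calN\times\dom(\gamma)$ such that $(B_{p^{<n}})_n$ converges to $\gamma(r)$ is in $\bfGamma$.
\end{enumerate}
\end{corollary}

\begin{proof}
A limit of a decreasing sequence of non-empty closed sets belongs to all of them. So the set in (1) is $s^{-1}(\dom(\gamma))$. For (2), apply the lemma to the scheme $B_\sigma\cup\gamma([\rho])$, indexed by pairs of words of equal length. The set in question is then $\{(p,r)\in G\mid(s(p,r),r)\in\EQ(\gamma)\}$.
\end{proof}

\section{Sequence spaces}\label{sec:seq}

Here we introduce the spaces to which everything will be reduced, estimate their complexity, and show when one of them is a factor of another.

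\begin{definition}
A \emph{pattern} is a triple $(D,\pi,A)$, where $D=\{t_0,t_1,\dotsc\}$ is a countable, possibly finite, set, $\pi\colon D\to\calC$ and $A\subseteq\calC$. For $S\subseteq D$ let $S'$ be the set of limits of $(\pi(u_j))_j$, where $(u_j)_j$ ranges over the injective sequences in $S$. We call $S$ \emph{small} if $S'\cap A=\emptyset$. By $E(D,\pi,A)$ we denote the set of all $c\colon D\to\omega$ whose support $\supp c:=\{t\mid c(t)\neq0\}$ is small.
\end{definition}

The set $S'$ is compact, and it is empty iff $S$ is finite. With
\[
 D_\sigma:=\{t_k\mid k\geq|\sigma|,\ \sigma\sqsubseteq\pi(t_k)\}
\]
we have $a\in S'$ iff $S$ meets every $D_{a^{<n}}$. Replacing $A$ by $A\cap D'$ does not change the small sets. We call the pattern \emph{reduced} if $A\subseteq D'$.

Let $M$ be the subspace of $\calC\times(\omega+1)$ consisting of $A\times\{\omega\}$ and the points $(\pi(t_k),k)$. We identify $E(D,\pi,A)$ with the closed subspace of $\omega^M$ formed by the functions vanishing on $A\times\{\omega\}$. So it is a quasi-zero-dimensional qcb$_0$-space. The description of convergence in $\omega^M$ yields
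\begin{equation}\label{eq:conv}
 c_k\to c\quad\Longleftrightarrow\quad c_k\to c\text{ pointwise and }\textstyle\bigcup_k\supp c_k\text{ is small}.
\end{equation}

\begin{definition}
Let $A,W\subseteq\calC$. We say that $A$ \emph{generates} $W$ if $W=H\cup R^{-1}[A]$ for some $\sigma$-compact $H\subseteq\calC$ and some closed $R\subseteq\calC\times\calC$. Here $R^{-1}[A]:=\{a\mid\exists b\in A.\,(a,b)\in R\}$.
\end{definition}

A $\sigma$-compact set generates only $\sigma$-compact sets. If $g$ is a continuous map from a relatively closed subset of $A$ onto $W$, then $A$ generates $W$: take for $R$ the closure of $\{(g(b),b)\mid b\in\dom(g)\}$.

\begin{proposition}\label{p:complexity}
Let $(D,\pi,A)$ be a reduced pattern and $E:=E(D,\pi,A)$.
\begin{enumerate}
\item If $\bfGamma\in\{\Gb,\dGb\}$ and $E\in\QCBZ(\bfGamma)$, then $\calC\setminus A\in\bfGamma$.
\item $E$ has an admissible representation $\varepsilon$ such that $\EQ(\varepsilon)$ is closed in $\dom(\varepsilon)^2$ and
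\[
 \dom(\varepsilon)=\{q\in N\mid\forall b\in A.\,(q,b)\notin R_0\}
\]
for some closed sets $N\subseteq\calN$ and $R_0\subseteq\calN\times\calC$. In particular, $E\in\QCBZ(\Gb)$ if $A\in\dGb$, and $E\in\QCBZ(\bfPi^0_2)$ if $A$ is $\sigma$-compact.
\item Let $P\subseteq\calC$. Suppose that $P=s^{-1}(\dom(\varepsilon))$ for a continuous function $s$ on a $G_\delta$-subset of $\calC$, or that $P$ is homeomorphic to a closed subspace of $E$. Then $A$ generates $\calC\setminus P$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The sets $B_\sigma:=\{c\in E\mid\supp c\subseteq D_\sigma\}$ form a scheme of non-empty closed sets. Let $a\notin A$ and $c_n\in B_{a^{<n}}$. Then $c_n\to0$ pointwise, and $(\bigcup_n\supp c_n)'\subseteq\{a\}\cup\bigcup_n(\supp c_n)'$ misses $A$. So $(B_{a^{<n}})_n$ converges to $0$.

If $a\in A\subseteq D'$, we can choose $u_n\in D_{a^{<n}}$ for each $n$. By \eqref{eq:conv}, the characteristic functions of the sets $\{u_n\}$ do not converge. Hence $(B_{a^{<n}})_n$ converges iff $a\notin A$, and Corollary~\ref{c:scheme}(1) applies.

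(2) As names we use pairs $(c,h)$ with $c\colon D\to\omega$ and $h\subseteq2^*$. With the product topology they form a space homeomorphic to a closed subset of $\calN$. Let $N$ consist of the pairs such that $c$ vanishes on $D_\sigma$ for all $\sigma\in h$. Let $((c,h),b)\in R_0$ iff no prefix of $b$ is in $h$. On the domain displayed in (2), put $\varepsilon(c,h):=c$. This is an element of $E$.

Suppose that $(c_k,h_k)\to(c,h)$ in $\dom(\varepsilon)$. Every $b\in A$ has a prefix $\sigma\in h$, and almost all $c_k$ vanish on $D_\sigma$. So $b\notin(\bigcup_k\supp c_k)'$, and $\varepsilon$ is continuous by \eqref{eq:conv}.

Now let $\nu\colon M\to E$ be continuous, $M\subseteq\calN$. Let $h(m)$ be the set of all $\sigma$ such that $\nu(\tilde m)$ vanishes on $D_\sigma$ for every $\tilde m\in M\cap[m^{<|\sigma|}]$. The map $m\mapsto(\nu(m),h(m))$ is continuous and has values in $N$. If some $b\in A$ had no prefix in $h(m)$, there would be $m_n\to m$ with $\supp\nu(m_n)$ meeting $D_{b^{<n}}$ for each $n$. This contradicts \eqref{eq:conv}. Thus $\nu(m)=\varepsilon(\nu(m),h(m))$, and $\varepsilon$ is surjective and admissible. The remaining claims follow from the form of the domain.

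(3) In the first case, $G:=s^{-1}(N)$ is $G_\delta$ in $\calC$. The set $\{(a,b)\mid a\in G,\ (s(a),b)\in R_0\}$ is closed in $G\times\calC$. Its closure $R$ in $\calC\times\calC$ therefore satisfies $\calC\setminus P=(\calC\setminus G)\cup R^{-1}[A]$.

In the second case, let $e\colon P\to E$ be a closed embedding, and write $e=\varepsilon s$ with $s$ continuous. Extend $s$ continuously to a $G_\delta$-set contained in the closure of $P$ \cite[Theorem~3.8]{ke95}. Suppose that $s(a)\in\dom(\varepsilon)$, and choose $a_k\in P$ with $a_k\to a$. Then $(e(a_k))_k$ converges in $E$, so $(a_k)_k$ converges in $P$, so $a\in P$. Hence $P=s^{-1}(\dom(\varepsilon))$, and we are in the first case.
\end{proof}

\begin{proposition}\label{p:factor}
Let $(D,\pi,A)$ be a reduced pattern such that $A$ is not $\sigma$-compact, and let $A$ generate $W$. Then every space $E(\tilde D,\tilde\pi,W)$ is a factor of $E(D,\pi,A)$.
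\end{proposition}

\begin{proof}
Write $W=H\cup R^{-1}[A]$. Put $K:=D'$, and let $K_0$ be the closure of $K\setminus A$.

\emph{Step 1: removing $H$.} The set $A\setminus K_0=K\setminus K_0$ is $\sigma$-compact. So $A\cap K_0$ is not closed, and there are $b_n\in A\cap K_0$ converging to some $b\in K_0\setminus A$. Write $H\cup R^{-1}[A\setminus K_0]=\bigcup_nH_n$ with $H_n$ compact. The set
\[
 R_1:=(R\cap(\calC\times K_0))\cup(\calC\times\{b\})\cup\textstyle\bigcup_n(H_n\times\{b_n\})
\]
is closed. Its sections $R_1(a)\subseteq K_0$ are non-empty, and $R_1(a)$ meets $A$ iff $a\in W$.

\emph{Step 2: making the sections continuous.} For $\sigma\in2^*$ the set $R_1(\sigma):=\bigcup_{a\sqsupseteq\sigma}R_1(a)$ is a compact subset of $K_0$. Choose a finite set $J_\sigma\subseteq K\setminus A$ at Hausdorff distance at most $2^{-|\sigma|}$ from it, and put
\[
 L(a):=R_1(a)\cup\textstyle\bigcup_nJ_{a^{<n}}.
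\]
Since the sets $R_1(a^{<n})$ decrease to $R_1(a)$, the set $L(a)\subseteq K$ is compact. It meets $A$ iff $a\in W$. For every $n$, its Hausdorff distance from $\bigcup_{m\leq n}J_{a^{<m}}$ is at most $2^{1-n}$. Hence $L$ is continuous for the Hausdorff metric.

\emph{Step 3: blocks.} Let $\tilde D=\{\tilde t_0,\tilde t_1,\dotsc\}$. As $K=D'$, we can choose successively pairwise disjoint non-empty finite sets $F_t\subseteq D$, $t\in\tilde D$, such that $\pi(F_{\tilde t_k})$ has Hausdorff distance at most $2^{-k}$ from $L(\tilde\pi(\tilde t_k))$. For $S\subseteq\tilde D$ put $F_S:=\bigcup_{t\in S}F_t$. Then
\[
 (F_S)'=\textstyle\bigcup_{a\in S'}L(a).
\]
Indeed, an injective sequence in $F_S$ has a subsequence $u_j\in F_{v_j}$ with distinct $v_j\in S$ such that $\tilde\pi(v_j)$ converges to some $a\in S'$. Every limit point of $(\pi(u_j))_j$ then lies in $L(a)$. Conversely, given such $v_j$ and a point of $L(a)$, we can choose $u_j\in F_{v_j}$ with $\pi(u_j)$ converging to that point. It follows that $S$ is small iff $F_S$ is small.

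\emph{Step 4: the decomposition.} Let $Z$ be the closed subspace of $E(D,\pi,A)$ formed by the functions whose minimum on each $F_t$ is $0$. Define
\[
 \Psi\colon E(\tilde D,\tilde\pi,W)\times Z\to E(D,\pi,A),\qquad\Psi(m,c):=c+\textstyle\sum_tm(t)\chi_{F_t},
\]
where $\chi$ denotes characteristic functions. We have $\supp\Psi(m,c)=\supp c\cup F_{\supp m}$, and $m(t)$ is the minimum of $\Psi(m,c)$ on $F_t$. By Step~3, $\Psi$ is a bijection. Both $\Psi$ and its inverse preserve pointwise convergence, so by Step~3 and \eqref{eq:conv} it is a homeomorphism.
\end{proof}

\section{Quasi-zero-dimensional spaces and their patterns}\label{sec:qz}

In this section we associate a pattern with a non-empty quasi-zero-dimensional space $X$ and use it to describe both $\omega^X$ and $X$.

Replace each member of a countable pseudobase of $X$ by the intersection of all clopen sets containing it. As $X$ is hereditarily Lindel\"of, there are clopen sets $Q_0,Q_1,\dotsc$ such that each new set is an intersection of some of them. The $Q_j$ separate points, since every clopen neighbourhood of a point $x$ includes one of the new sets containing $x$. Let $B_0,B_1,\dotsc$ enumerate the new sets together with the $Q_j$ and their complements. Quasi-zero-dimensionality gives:
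\begin{itemize}
\item[$(*)$] If $x_k\to x$, and every $B_i$ containing almost all $x_k$ contains almost all $y_k$, then $y_k\to x$.
\end{itemize}
Define $\tau\colon X\to\calC$ by $\tau(x)(i)=1$ iff $x\in B_i$. For $\sigma\in2^*$ put $B_\sigma:=\bigcap\{B_i\mid\sigma(i)=1\}$, the empty intersection being $X$. Let $A_X$ be the set of all $a\in\calC$ such that the sets $B_{a^{<n}}$ are non-empty and converge.

\begin{lemma}\label{l:types}
\begin{enumerate}
\item If $\tau(y_k)\to a$, then $(y_k)_k$ converges in $X$ iff $a\in A_X$.
\item If $X\in\QCBZ(\Gb)$, then $A_X\in\Gb$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), each $B_{a^{<n}}$ contains almost all $y_k$, which gives the implication from right to left. Conversely, let $y_k\to y$. If $B_i$ contains almost all $y_k$, then $a(i)=1$. So by $(*)$ every selection from the sets $B_{a^{<n}}$ converges to $y$. Item (2) is Corollary~\ref{c:scheme}(1).
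\end{proof}

For a node $t$ of a rooted tree, $|t|$ denotes its level and $t^-$ its parent.

\begin{lemma}\label{l:tree}
There is a countable rooted tree, with a clopen \emph{cell} $C_t\subseteq X$ and a \emph{base point} $x_t\in C_t$ for each node $t$, such that:
\begin{enumerate}
\item the cell of the root is $X$, and the cells of the children of $t$ partition $C_t$;
\item the child of $t$ whose cell contains $x_t$ has base point $x_t$;
\item if $i<|t|$ and $B_i$ meets $C_t$, then $x_t\in B_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{ball} is a non-empty set $Q_0^*\cap\dotsb\cap Q_{m-1}^*$, $m\geq0$, where each $Q_j^*$ is $Q_j$ or its complement. Two balls are nested or disjoint, and each ball is contained in only finitely many balls. Call $x\in U$ an \emph{$n$-centre} of a ball $U$ if $x$ lies in every $B_i$, $i\leq n$, that meets $U$. Since each $B_i$ is an intersection of sets $Q_j^*$, every point is an $n$-centre of all sufficiently small balls containing it.

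All cells will be balls. The base point of the root is arbitrary. Given $t$ of level $n$, choose a ball $U\subseteq C_t$ with $n$-centre $x_t$, and let $U$ and $x_t$ define one child. Among the balls that are contained in $C_t\setminus U$ and have an $n$-centre, the maximal ones partition $C_t\setminus U$. Each of them, with one of its $n$-centres, defines a further child.
\end{proof}

By (3), a cell of sufficiently high level cannot meet both $Q_j$ and its complement, so the cells separate points. We call the child in (2) \emph{old} and the other children \emph{new}. Let $D$ consist of the root and all new nodes, and put $\pi(t):=\tau(x_t)$. Every base point equals $x_t$ for exactly one $t\in D$. For $Y\subseteq X$ put $D(Y):=\{t\in D\mid C_t\cap Y\neq\emptyset\}$.

\begin{lemma}\label{l:cells}
\begin{enumerate}
\item Let $z_j\in C_{u_j}$ and $z_j\to z$. If the nodes $u_j$ are pairwise distinct, then $|u_j|\to\infty$. If $|u_j|\to\infty$, then $x_{u_j}\to z$.
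\item If $Y$ consists of a convergent sequence and its limit, then $D(Y)'\subseteq A_X$.
\item For all $x\in X$ and $k\in\omega$ there is $u\in D(\{x\})$ with $\pi(u)^{<k}=\tau(x)^{<k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each $n$, almost all $z_j$ lie in the cell of level $n$ that contains $z$. So only finitely many of the distinct nodes $u_j$ have level $n$. The second claim follows from Lemma~\ref{l:tree}(3) and $(*)$.

(2) Let $u_j\in D(Y)$ be distinct with $\pi(u_j)\to a$, and pick $z_j\in C_{u_j}\cap Y$. Passing to a subsequence, we may assume that $(z_j)_j$ converges. By (1), so does $(x_{u_j})_j$. Hence $a\in A_X$ by Lemma~\ref{l:types}(1).

(3) Let $u_n$ be the node of level $n$ with $x\in C_{u_n}$. By (1), $x_{u_n}\to x$. If $x\notin B_i$, then almost all $x_{u_n}$ lie outside the closed set $B_i$. If $x\in B_i$, then $x_{u_n}\in B_i$ for $n>i$. So $\tau(x_{u_n})^{<k}=\tau(x)^{<k}$ for large $n$. Take for $u$ the last element of $D$ among $u_0,\dotsc,u_n$.
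\end{proof}

The next two propositions use the same $D$ and $\pi$, with complementary subsets of $\calC$.

\begin{proposition}\label{p:function}
$\omega^X\cong E(D,\pi,A_X)$.
\end{proposition}

\begin{proof}
We let the functions in both spaces take values in $\mathbb Z$, using a bijection $\omega\to\mathbb Z$ that fixes $0$. For continuous $f\colon X\to\mathbb Z$ put $c_f(t):=f(x_t)$ if $t$ is the root, and $c_f(t):=f(x_t)-f(x_{t^-})$ if $t$ is new.

Let $f_k\to f$. Clearly $c_{f_k}\to c_f$ pointwise. Suppose that $\bigcup_k\supp c_{f_k}$ is not small. By Lemma~\ref{l:types}(1) there are distinct new nodes $u_j$ and indices $k_j$ such that $c_{f_{k_j}}(u_j)\neq0$ and $(x_{u_j})_j$ converges to some $x$. By Lemma~\ref{l:cells}(1), $x_{u_j^-}\to x$ as well. We may assume that $(k_j)_j$ is constant or tends to infinity. In both cases $f_{k_j}(x_{u_j})=f_{k_j}(x_{u_j^-})$ for almost all $j$, a contradiction. Taking constant sequences, we see that $c_f\in E(D,\pi,A_X)$. Taking arbitrary ones, we see that $f\mapsto c_f$ is continuous.

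Conversely, for $c\in E(D,\pi,A_X)$ put $f_c:=\sum_{t\in D}c(t)\chi_{C_t}$. Let $Y$ be a convergent sequence together with its limit, and let $S$ be small. By Lemma~\ref{l:cells}(2), $(S\cap D(Y))'=\emptyset$, so $S\cap D(Y)$ is finite. Hence the sum defining $f_c$ has only finitely many non-zero terms on $Y$, and $f_c$ is well defined and continuous. If $c_k\to c$, then by \eqref{eq:conv} almost all $f_{c_k}$ agree with $f_c$ on $Y$. So $c\mapsto f_c$ is continuous.

For any node $t$, the set $D(\{x_t\})$ consists of the elements of $D$ on the path from the root to $t$. Hence $c_{f_c}=c$, and by telescoping $f_{c_f}$ agrees with $f$ at all base points. These are dense by Lemma~\ref{l:cells}(1), so $f_{c_f}=f$.
\end{proof}

\begin{proposition}\label{p:absorb}
Let $E:=E(D,\pi,\calC\setminus A_X)$. Then $X\times E\cong E$.
\end{proposition}

\begin{proof}
In this proof $S\subseteq D$ is small iff $S'\subseteq A_X$. By Lemma~\ref{l:types}(1), every injective sequence in a small set has a subsequence whose base points converge. By Lemma~\ref{l:cells}(1), a small set therefore contains only finitely many nodes of each level.

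For a node $t$ let $\New(t)$ be the set of its new children, and let $\Fin(t)$ be the set of finitely supported functions $\New(t)\to\omega$. There is a bijection $\varphi_t$ from the set of pairs $(u,e)$, where $u$ is a child of $t$ and $e\in\Fin(t)$, onto $\Fin(t)$ such that
\[
 \supp\varphi_t(u,e)=\supp e\cup(\{u\}\cap\New(t)).
\]
Indeed, each non-empty finite subset of $\New(t)$ occurs as the right-hand side for countably infinitely many pairs, and it is the support of countably infinitely many functions. The empty set arises from exactly one pair and exactly one function.

Define $d=\Phi(x,c)$ as follows. If $x\in C_t$, and $u$ is the child of $t$ with $x\in C_u$, put $d|_{\New(t)}:=\varphi_t(u,c|_{\New(t)})$. At all other nodes of $D$ let $d$ agree with $c$. Then
\begin{equation}\label{eq:supp}
 \supp d\cup\{\text{root}\}=\supp c\cup D(\{x\}).
\end{equation}
By Lemma~\ref{l:cells}(2), $\Phi$ maps $X\times E$ into $E$.

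To invert $\Phi$, let $d\in E$. Starting from the root $u_0$, define $(u_{n+1},e_n):=\varphi_{u_n}^{-1}(d|_{\New(u_n)})$. All new nodes among the $u_n$ lie in the small set $\supp d$. So $(x_{u_n})_n$ is eventually constant or has a convergent subsequence. In both cases $\bigcap_nC_{u_n}$ is non-empty, hence a singleton $\{x\}$. Let $c$ arise from $d$ by replacing each $d|_{\New(u_n)}$ with $e_n$. Then $\supp c\subseteq\supp d$, and $(x,c)$ is the unique preimage of $d$.

Let $(x_k,c_k)\to(x,c)$. For each $t$, almost all $c_k$ agree with $c$ on $\New(t)$, because the small set $\bigcup_k\supp c_k$ meets $\New(t)$ in a finite set. Moreover, each cell containing $x$ contains almost all $x_k$. Hence $\Phi(x_k,c_k)\to\Phi(x,c)$ pointwise. The union of the supports is small by \eqref{eq:supp} and Lemma~\ref{l:cells}(2). So $\Phi$ is continuous.

Finally, let $d_k=\Phi(x_k,c_k)$ converge to $d=\Phi(x,c)$. The set $S:=\{\text{root}\}\cup\bigcup_k\supp d_k$ is small, so for each $t$ almost all $d_k$ agree with $d$ on $\New(t)$. By induction on the level, each cell containing $x$ contains almost all $x_k$. It follows that $c_k\to c$ pointwise, and hence in $E$, as $\supp c_k\subseteq S$.

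It remains to show $x_k\to x$. No subsequence can have a limit other than $x$, because the cells are clopen and separate points. By compactness of $\calC$, it therefore suffices to show that every subsequence with $\tau(x_{k_j})\to a$ converges. By Lemma~\ref{l:cells}(3) and \eqref{eq:supp}, there are $v_j\in S$ with $\pi(v_j)^{<j}=\tau(x_{k_j})^{<j}$, so that $\pi(v_j)\to a$. Either $a\in S'\subseteq A_X$, or $a=\tau(x_v)$ for some node $v$. In the latter case $a\in A_X$ too, by Lemma~\ref{l:types}(1) for a constant sequence. By the same lemma, $(x_{k_j})_j$ converges.
\end{proof}

\begin{corollary}\label{c:pattern}
\begin{enumerate}
\item For every qcb$_0$-space $Y$ there is a reduced pattern $(D,\pi,A)$ with $\omega^Y\cong E(D,\pi,A)$.
\item If $Y$ is a subspace of $\calC$, we can arrange that $A\subseteq Y$ is closed in $Y$ and contains all non-isolated points of $Y$.
\end{enumerate}
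\end{corollary}

\begin{proof}
For empty $Y$ take $D=\emptyset$. Otherwise (1) follows from Lemma~\ref{l:refl} and Proposition~\ref{p:function}. For (2) take $X=Y$. By Lemma~\ref{l:types}(1), a set is small for $(D,\pi,A_Y)$ iff it contains no injective sequence whose base points converge in $Y$. So the pattern $(D,\,t\mapsto x_t,\,Y)$ has the same small sets. For this pattern $D'$ contains all non-isolated points of $Y$, since the base points are dense. Put $A:=Y\cap D'$.
\end{proof}

\section{Universality of the continuous functionals}\label{sec:main}

We can now determine the closed subspaces, the retracts and the factors of $\Nb$.

\begin{theorem}\label{th:main}
For $2\leq\beta<\omega_1$ and a non-empty qcb$_0$-space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is quasi-zero-dimensional and $X\in\QCBZ(\Gb)$;
\item $X\times\Nb\cong\Nb$;
\item $X$ is a retract of $\Nb$;
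\item $X$ is homeomorphic to a closed subspace of $\Nb$.
\end{enumerate}
\end{theorem}

The proof rests on two lemmas. The first concerns metrizable spaces only. We claim no novelty for it; it is a form of the complementation argument of \cite{scs13} (see also \cite[Proposition~6.2]{scs14} and \cite{bss16}).

\begin{lemma}\label{l:metric}
Every $P\in\Gb(\calC)$ is homeomorphic to a closed subspace of $\Nb$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:known}(1), it suffices to find a closed copy of $P$ in $\calC\times\Nb$. We may assume $P\neq\calC$. Choose $Y$ with $\omega^Y\cong\Nb$ and a continuous $f\colon Y\to\calC$ with range $\calC\setminus P$. Consider the pairs $(a,h)\in\calC\times\omega^Y$ such that, for every $y$, the sequences $a$ and $f(y)$ agree below $h(y)$ and differ at $h(y)$. They form a closed set. This set is the graph of a function $P\to\omega^Y$, which is continuous by cartesian closedness.
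\end{proof}

\begin{lemma}\label{l:universal}
Let $(D,\pi,A)$ be a reduced pattern such that $A$ generates all sets in $\dGb(\calC)$. Then every non-empty quasi-zero-dimensional $X\in\QCBZ(\Gb)$ is a factor of $E(D,\pi,A)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:absorb}, $X$ is a factor of a space $E(\tilde D,\tilde\pi,\calC\setminus A_X)$. By Lemma~\ref{l:types}(2), $\calC\setminus A_X\in\dGb$. The set $A$ is not $\sigma$-compact, since it generates all analytic sets. So Proposition~\ref{p:factor} applies.
\end{proof}

\begin{proof*}{Theorem~\ref{th:main}}
The space $\Nb$ has the form $\omega^Y$, so it is quasi-zero-dimensional and Hausdorff. This gives (2)$\Rightarrow$(3)$\Rightarrow$(4). For (4)$\Rightarrow$(1), use \eqref{eq:old} and restrict a representation of $\Nb$ to the closed subspace.

Assume (1). By Corollary~\ref{c:pattern}, $\Nb\cong E(D,\pi,A)$ for a reduced pattern. By Lemma~\ref{l:metric} and Proposition~\ref{p:complexity}(3), $A$ generates all sets in $\dGb(\calC)$. By Lemma~\ref{l:universal}, $\Nb\cong X\times F$ for some $F$. Hence
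\[
 \Nb\cong\Nb^\omega\cong X^\omega\times F^\omega\cong X\times X^\omega\times F^\omega\cong X\times\Nb.
\]
\end{proof*}

Consequently, $\Nb$ is up to homeomorphism the only non-empty quasi-zero-dimensional space in $\QCBZ(\Gb)$ that absorbs all such spaces under products. For example, $\Nk{2}$ absorbs the rationals, every non-empty coanalytic subset of $\calN$, and the Polish space constructed in \cite{sch10b}.

\section{Function spaces in the hyperprojective hierarchy}\label{sec:converse}

In this section we prove the converse of \eqref{eq:old}. By \emph{hyperprojective determinacy} we mean that every game on $\omega$ with a hyperprojective payoff set is determined. It implies Wadge's lemma for hyperprojective subsets $P,Q$ of $\calN$ or $\calC$: either $P$ is a continuous preimage of $Q$, or $Q$ is a continuous preimage of the complement of $P$ (cf.\ \cite[Theorem~21.14]{ke95}). For projective sets, projective determinacy suffices. We also use Hurewicz's theorem: an analytic subset of $\calC$ that is not $\sigma$-compact has a relatively closed subset homeomorphic to $\calN$ \cite[Theorem~21.18]{ke95}. Such a set generates all analytic subsets of $\calC$.

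\begin{theorem}\label{th:converse}
Let $2\leq\beta<\omega_1$, and let $Y$ be any qcb$_0$-space. Consider the statements:
\begin{enumerate}
\item $\omega^Y\cong\Nb$;
\item $\omega^Y\in\QCBZ(\Gb)$, and every $P\in\Gb(\calC)$ is homeomorphic to a closed subspace of $\omega^Y$;
\item $\omega^Y\in\QCBZ(\Gb)\setminus\QCBZ(\dGb)$.
\end{enumerate}
Then (1) and (2) are equivalent and imply (3). If $\beta=2$, or if hyperprojective determinacy holds, then all three are equivalent.
\end{theorem}

We derive this from the following uniqueness result.

\begin{proposition}\label{p:unique}
Let $(D,\pi,A)$ be a reduced pattern such that $A\in\dGb$ and $A$ generates all sets in $\dGb(\calC)$. Then $E(D,\pi,A)\cong\Nb$.
\end{proposition}

\begin{proof}
The space $E:=E(D,\pi,A)$ is quasi-zero-dimensional, and it lies in $\QCBZ(\Gb)$ by Proposition~\ref{p:complexity}(2). So $\Nb\times E\cong\Nb$ by Theorem~\ref{th:main}. By Lemma~\ref{l:universal}, $E\cong\Nb\times F$ for some $F$. Therefore
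\[
 E\cong\Nb\times F\cong\Nb\times\Nb\times F\cong\Nb\times E\cong\Nb.
\]
\end{proof}

\begin{proof*}{Theorem~\ref{th:converse}}
Statement (1) implies (2) and (3) by \eqref{eq:old} and Lemma~\ref{l:metric}. For the converses, write $\omega^Y\cong E(D,\pi,A)$ with a reduced pattern. Either of (2) and (3) gives $A\in\dGb$, by Proposition~\ref{p:complexity}(1). By Proposition~\ref{p:unique}, it remains to show that $A$ generates all sets in $\dGb(\calC)$.

Under (2) this is Proposition~\ref{p:complexity}(3). Assume (3). If $\beta=2$, then $A$ is analytic, and it is not $\sigma$-compact by Proposition~\ref{p:complexity}(2). So Hurewicz's theorem applies. For arbitrary $\beta$, the representation $\varepsilon$ has $\dom(\varepsilon)\in\Gb\setminus\dGb$. Under determinacy, Wadge's lemma makes every $P\in\Gb(\calC)$ a continuous preimage of $\dom(\varepsilon)$, and Proposition~\ref{p:complexity}(3) applies again.
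\end{proof*}

\begin{corollary}\label{c:classify}
\begin{enumerate}
\item Every space $\omega^Y\in\QCBZ(\bfPi^1_1)$ either belongs to $\QCBZ(\bfPi^0_2)$ or is homeomorphic to $\Nk{2}$.
\item Assume projective determinacy. Every space $\omega^Y\in\bigcup_{n<\omega}\QCBZ(\bfPi^1_n)$ either belongs to $\QCBZ(\bfPi^0_2)$ or is homeomorphic to exactly one $\Nk{k}$, $2\leq k<\omega$.
\item If $Y\subseteq\calN$ is analytic and not $\sigma$-compact, then $\omega^Y\cong\Nk{2}$.
\item If $\gamma$ is an admissible representation of $\Nb$ with $\dom(\gamma)\in\Gb$, then $\omega^{\dom(\gamma)}\cong\Nk{\beta+1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) and (2), write $\omega^Y\cong E(D,\pi,A)$ with a reduced pattern, and suppose $\omega^Y\notin\QCBZ(\bfPi^0_2)$. By Proposition~\ref{p:complexity}, $A$ is projective and not $\sigma$-compact. Let $k\geq2$ be least with $A\in\bfSig^1_{k-1}$; in (1) we have $k=2$. By Proposition~\ref{p:unique}, it suffices to show that $A$ generates every $W\in\bfSig^1_{k-1}(\calC)$.

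For $k=2$ use Hurewicz's theorem. For $k\geq3$, the set $W$ is the projection of a $\bfPi^1_{k-2}$-set $P\subseteq\calC\times\calC$. Since $A\notin\bfSig^1_{k-2}$, Wadge's lemma gives a continuous $g\colon\calC\times\calC\to\calC$ with $P=g^{-1}(A)$. Then $W=R^{-1}[A]$ for the compact set $R:=\{(a,g(a,x))\mid a,x\in\calC\}$. The uniqueness of $k$ in (2) follows from \eqref{eq:old}.

For (3), regard $\calN$ as a $G_\delta$-subset of $\calC$ and use Corollary~\ref{c:pattern}(2). The set $Y$ generates all analytic sets. So does $A$, because $Y\setminus A$ is countable. Now apply Proposition~\ref{p:unique}. The same argument proves (4): the set $Y=\dom(\gamma)$ is in $\bfSig^1_\beta=\check{\bfGamma}_{\beta+1}$ and maps continuously onto $\Nb$, hence onto every non-empty $\bfSig^1_\beta$-set.
\end{proof}

Next we show that ZFC, if consistent, does not prove the implication (3)$\Rightarrow$(1) of Theorem~\ref{th:converse} for any $\beta\geq3$.

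\begin{theorem}\label{th:L}
Assume $V=L$, and let $3\leq\beta<\omega_1$. There is $Y\subseteq\calC$ such that $\omega^Y\in\QCBZ(\Gb)\setminus\QCBZ(\dGb)$, but no closed subspace of $\omega^Y$ is homeomorphic to the rationals. In particular, $\omega^Y\not\cong\Nb$.
\end{theorem}

\begin{proof}
The canonical well-ordering $\leq_L$ of $\calN$ has order type $\omega_1$, and the relation ``$z$ codes an enumeration of $\{b\mid b\leq_La\}$'' is $\bfSig^1_2$ \cite[Chapter~25]{je03}. By $\bfSig^1_2$-uniformization, there is a map $a\mapsto g_a$ from $\calC$ to $\calN$ with $\bfSig^1_2$-graph such that $g_a$ eventually strictly dominates every $b\leq_La$. Put $j(a)(n):=2g_a(n)+a(n)$. Then $j$ is injective and has a $\bfSig^1_2$-graph. If $j(a)$ is bounded pointwise by $b$, then $a<_Lb$. So each compact subset of $\calN$ contains only countably many values of $j$.

Fix a countable dense set $Q=\{q_0,q_1,\dotsc\}\subseteq\calC$, and identify $\calC\setminus Q$ with $\calN$. Choose $S\in\dGb(\calC)\setminus\Gb$ and put $Y:=Q\cup j(S)$. Since $\bfSig^1_2\subseteq\dGb$, we have $Y\in\dGb$. Moreover $Y\notin\Gb$, because $a\in S$ iff $\forall x\,(j(a)=x\rightarrow x\in Y)$. Every open set containing $Q$ contains all but countably many points of $Y$.

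As $Y$ has no isolated points, Corollary~\ref{c:pattern}(2) gives $\omega^Y\cong E(D,\pi,Y)$ with a reduced pattern. By Proposition~\ref{p:complexity}, $\omega^Y\in\QCBZ(\Gb)\setminus\QCBZ(\dGb)$.

Suppose that $\omega^Y$ contains a closed copy of $Q$. By Proposition~\ref{p:complexity}(3), $\calN=H\cup R^{-1}[Y]$ with $H$ $\sigma$-compact and $R$ closed. For $b\in Y$ the set $R^{-1}[\{b\}]$ is a compact subset of $\calN$. Choose $m_n$ such that $O_n:=\{x\in\calN\mid x(n)\leq m_n\}$ includes $R^{-1}[\{q_n\}]$. The points $b\in Y$ with $R^{-1}[\{b\}]\subseteq O_n$ form an open neighbourhood of $q_n$ in $Y$. These neighbourhoods cover all but countably many points of $Y$. Hence the closed set $\calN\setminus\bigcup_nO_n$ is $\sigma$-compact. But it is homeomorphic to $\calN$, a contradiction. The last assertion follows from Lemma~\ref{l:metric}.
\end{proof}

\section{The full levels have no universal spaces}\label{sec:nouniv}

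One might hope to remove quasi-zero-dimensionality from Theorem~\ref{th:main} by replacing $\Nb$ with another space of the same level, such as a hyperspace of open sets. Here we show that this is impossible, even for a weak notion of embedding. A \emph{sequential embedding} is an injection $e$ such that $x_k\to x$ iff $e(x_k)\to e(x)$. Every topological embedding is one.

\begin{theorem}\label{th:nouniv}
Let $2\leq\beta<\omega_1$. For every $Z\in\QCBZ(\Gb)$ there is a $T_1$-space $X\in\QCBZ(\Gb)$ that has no sequential embedding into $Z$.
\end{theorem}

\begin{proof}
We diagonalize against all potential embeddings. Let $\gamma$ be an admissible representation of $Z$ with $\EQ(\gamma)\in\Gb$, and let $(B_i)_{i\in\omega}$ be a pseudobase of $Z$. Let $u$ be a partial continuous function $\calN^2\to\calN$ with $G_\delta$-domain such that every partial continuous function on $\calN$ is extended by some $u(q,\cdot)$ \cite[Proposition~2.2]{scs14}.

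\emph{Step 1: codes.} Fix a Borel surjection $a\mapsto(r_a,q_a,\theta_a)$ from $\calC$ onto the set of triples with $r_a,q_a\in\calN$ and $\theta_a\colon2^*\to P(\omega)$. Put
\[
 B^a_n:=\textstyle\bigcap\{B_i\mid i<n\text{ and }i\in\theta_a(a^{<k})\text{ for almost all }k\}.
\]
Write $a\leadsto r$ if $r\in\dom(\gamma)$ and $(B^a_n)_n$ converges to $\gamma(r)$. This relation is in $\Gb$, by Corollary~\ref{c:scheme}(2) and closure under Borel preimages. So $W:=\{a\mid a\not\leadsto r_a\}$ is in $\dGb$. Choose $P\subseteq\calC\times\calN$ in $\Gb\cap\dGb$ whose image under the first projection $f$ is $W$.

Let $Y:=\{\infty\}\cup(\omega\times P)$. Identifying $\calC\times\calN$ with $\calN$, we regard $Y$ as a subspace of $\calN$ by $\infty=0^\omega$ and $(n,p)=0^n1p$. Then $Y\in\Gb\cap\dGb$. Call $a$ \emph{valid} if $u(q_a,\infty)=r_a$ and $u(q_a,y)\in\dom(\gamma)$ for all $y\in Y$. Since $Y\in\dGb$, validity is a $\Gb$-condition. For valid $a$ put
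\begin{align*}
 L_a&:=\{y\in Y\mid a\leadsto u(q_a,y)\},\\
 R_a&:=\{(n,p)\in\omega\times P\mid f(p)=a\text{ and }(m,p)\in L_a\text{ for all }m<n\}.
\end{align*}
For other $a$ put $R_a:=\emptyset$. The sets $R_a$ are pairwise disjoint, and the relation $y\in R_a$ is in $\Gb$.

The limits of a decreasing sequence of sets form a closed set, so $L_a$ is closed in $Y$. We claim that $R_a$ is closed in $Y$ too. It is clearly closed in $\omega\times P$. If it is non-empty, then $a$ is valid and $a\in W$, so $\infty\notin L_a$. Then the first coordinates of the elements of $L_a$ are bounded, and hence so are those of the elements of $R_a$. This proves the claim.

\emph{Step 2: the space.} Let $X$ be the disjoint union of $2^*$ and $Y$. Declare $U\subseteq X$ open if $U\cap Y$ is open in $Y$ and, whenever $U$ meets $R_a$, it contains all words extending some prefix of $a$. This is a $T_1$-topology in which the words are isolated and $Y$ is a closed subspace. Let $K:=2^*\cup\calC$ carry its usual compact metrizable topology. For words $\sigma_k$ and $y\in Y$ we have
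\begin{equation}\label{eq:words}
 \sigma_k\to y\text{ in }X\quad\Longleftrightarrow\quad\text{there is $a$ with $y\in R_a$ and $\sigma_k\to a$ in $K$}.
\end{equation}
The implication from right to left is clear. Suppose that $\sigma_k\to y$ and that a subsequence converges in $K$ to $b$. Since $X$ is $T_1$, $b$ is not a word. The terms of the subsequence together with $R_b$ form a closed subset of $X$, so $y\in R_b$. This determines $b$, and \eqref{eq:words} follows by compactness of $K$.

\emph{Step 3: $X\in\QCBZ(\Gb)$.} The space $\calN\times K\times(\omega+1)$ is homeomorphic to a closed subset of $\calN$, so we may use it as a space of names. For $y\in Y$ put
\[
 \delta(y,v,j):=\begin{cases}
 v&\text{if $v\in2^*$ and $j=\omega$,}\\
 y&\text{if $v\in\calC$, and $j<\omega$ or $y\in R_v$,}
 \end{cases}
\]
and leave $\delta$ undefined otherwise. Then $\EQ(\delta)\in\Gb$. Continuity of $\delta$ is clear at names with $v\in2^*$ or $j<\omega$. At the other names it follows from the definition of the topology.

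If $\delta^{-1}(U)$ is open, the names with $j=0$ show that $U\cap Y$ is open in $Y$. The names $(y,a,\omega)$ with $y\in U\cap R_a$ show that $U$ satisfies the second condition for openness. So $\delta$ is a quotient map and $X$ is a qcb$_0$-space.

To prove admissibility, let $\nu\colon M\to X$ be continuous, $M\subseteq\calN$. Put $M_0:=\nu^{-1}(Y)$, and let $M_1$ be the closure of $\nu^{-1}(2^*)$ in $M$. These closed sets cover $M$. For $m\in M_1\setminus M_0$ put $v(m):=\nu(m)$. For $m\in M_0\cap M_1$, by \eqref{eq:words} there is a unique $a$ with $\nu(m)\in R_a$; put $v(m):=a$. By \eqref{eq:words} and the continuity of $f$, the map $v\colon M_1\to K$ is continuous.

Non-empty closed subsets of $M$ are retracts of $M$ \cite[Theorem~7.3]{ke95}. So we can extend $v$ continuously to $M$ with $v(M_0)\subseteq\calC$, and we can extend $\nu|_{M_0}$ to a continuous $y\colon M\to Y$. Choose a continuous $j\colon M\to\omega+1$ with $j^{-1}(\omega)=M_1$. Then $\nu(m)=\delta(y(m),v(m),j(m))$ for all $m\in M$.

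\emph{Step 4: the contradiction.} Suppose that $e\colon X\to Z$ is a sequential embedding. Then $e|_Y$ is continuous. So we can choose $a$ such that
\[
 e(y)=\gamma u(q_a,y)\text{ for all }y\in Y,\qquad r_a=u(q_a,\infty),\qquad\theta_a(\sigma)=\{i\mid e(\sigma)\in B_i\}.
\]
This $a$ is valid. Since the $B_i$ form a pseudobase, $(B^a_n)_n$ converges to a point $z$ iff $e(a^{<k})\to z$. Hence $y\in L_a$ iff $a^{<k}\to y$ in $X$. By \eqref{eq:words}, this means $L_a=R_a$.

In particular $\infty\notin L_a$. So $a\in W$, and there is $p\in P$ with $f(p)=a$. From $L_a=R_a$ and the definition of $R_a$ we get $(n,p)\in L_a$ for all $n$, by induction. But $L_a$ is closed and $(n,p)\to\infty$, a contradiction.
\end{proof}

\section{Final Remarks}\label{sec:final}

Three questions are not settled here. First, the spaces built in Theorem~\ref{th:nouniv} are $T_1$ but need not be Hausdorff. We do not know whether some space in $\QCBZ(\Gb)$ is sequentially universal for the Hausdorff spaces of that level. Second, the diagonalization uses closure under universal quantification over $\calN$, so it says nothing about universal spaces for the levels $\QCBZ(\bfSig^1_\alpha)$.

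Third, the proofs in Sections~\ref{sec:seq} and~\ref{sec:qz} depend on clopen partitions, and so they do not apply to the functionals $\mathbb{R}\langle\beta\rangle$ over the reals considered at the end of \cite{scs14}. It would be interesting to know whether these spaces satisfy analogues of Theorems~\ref{th:main} and~\ref{th:converse}.

\end{document}
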